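\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\rt}{\rho_{\mathrm{tot}}}
\newtheorem{result}{Result}

\begin{document}

\title{Biased hard-core particles on a random comb: Dispersion about the stationary drift and the threshold for monotonic response}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a tagged particle in the stationary state of the asymmetric simple exclusion process on a random comb. Its mean velocity along the backbone is known. We determine the variance of its displacement up to constant factors, at all times $t\ge1$, for every bias and density, and for every distribution of branch lengths with a finite mean. The motion is diffusive if and only if $z^Lf^{L(L+1)/2}$ has a finite mean, where $L$ is the branch length, $z$ the fugacity and $f$ the ratio of the hopping rates. For exponentially distributed branches with decay length $\xi$, the variance is of order $t^2\exp[-\xi^{-1}\sqrt{2\ln t/\ln f}]$, so that the spreading is nearly ballistic at any nonzero bias. The variance divided by $t^2$ then descends a staircase, whose plateau heights we obtain exactly. A typical particle moves faster than the mean, by an amount that we also compute. Finally, we find the exact density above which the drift velocity increases monotonically with the bias. It lies strictly above an earlier estimate.
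\end{abstract}

\section{Introduction}

A field applied to particles in a disordered medium drives them along the conducting paths, but also pushes them into dead ends. The random comb (RC), a one-dimensional backbone carrying branches of random lengths, is the simplest lattice on which the two effects compete. For independent walkers and exponentially distributed branches, the drift velocity vanishes beyond a critical bias~\cite{BD,WB}. The dispersion about the drift becomes anomalous already at a smaller, but still nonzero, bias~\cite{KB}.

Hard-core interactions change this picture, because a branch that is full cannot trap further particles. For the asymmetric simple exclusion process (ASEP), Ramaswamy and Barma~\cite{RB} found that the drift velocity stays positive. Sarkar and Gupta~\cite{SG} derived the stationary densities and the drift velocity on the RC from the product form of the stationary state. They observed that the velocity becomes monotonic in the bias at high density, and estimated the threshold as the density at which the particles just fill the branches. Stationary states and mean transport have since been obtained for soft repulsion~\cite{MB} and for tree-like branches~\cite{IA}.

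A positive mean velocity does not imply that the particles move together. The time needed to escape from the bottom of a filled branch grows as the exponential of the square of its length~\cite{BR}. Building on exact numerics for single branches, Iyer, Barma, Singh and Dhar~\cite{IBSD} found that the fraction of particles that have waited longer than $t$ in one branch decays only as $\exp(-c\sqrt{\ln t})$. Without bias, simulations and a single-branch approximation give power laws instead~\cite{CRD}. Such waiting times suggest a large dispersion. To determine it, however, one must also control the particles that do move, whose successive visits to the branches are correlated through the interacting dynamics on the backbone. To our knowledge, this has not been done.

In this work, we treat the full many-particle dynamics without approximation. Let $X_t$ be the displacement of a tagged particle along the backbone, $f>1$ the ratio of the hopping rates along and against the field, and $z$ the fugacity. Our main result is that
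\begin{equation}
\Var X_t\asymp t\sum_{j\ge1}\mathrm{Prob}(L\ge j)\,\min(t,\tau_j),\qquad \tau_j\equiv z^jf^{j(j+1)/2},
\label{main}
\end{equation}
for all $t\ge1$ and every distribution of the branch length $L$ with a finite nonzero mean. Here $\asymp$ means that the ratio of the two sides lies between two positive constants. For exponential and heavier tails, we further obtain the exact amplitude of the variance on its plateaus and the leading correction to the velocity of a typical particle. This also proves the waiting-time law of Ref.~\cite{IBSD} on the RC. Lastly, we replace the estimate of the monotonicity threshold in Ref.~\cite{SG} by its exact value.

Several of our tools are standard. The lower bound in Eq.~\eqref{main} uses the Cram\'er--Rao inequality, as in the derivation of kinetic uncertainty relations~\cite{DTB,DS}. The upper bound uses the relation between a tagged particle and the current, familiar from the ASEP on a line~\cite{Ki,Li}, and the resolvent method~\cite{KLO,Se}. The main new ingredient is a sharp estimate of the cost of exchanging a buried particle with a particle on the backbone.

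Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:state} describes the stationary state seen from a tagged particle. The results are stated and derived in Sec.~\ref{sec:transport}, and we conclude in Sec.~\ref{sec:summary}. Three appendices contain the thermodynamic limit and two estimates needed for the upper bound.

\section{Model and dynamics}
\label{sec:model}

The backbone is a ring of $N$ sites $(n,0)$. The $n$-th branch consists of the sites $(n,m)$ with $1\le m\le L_n$. We call the branch together with its backbone site the $n$-th \emph{column}, and picture the free end of the branch as its bottom. The $L_n$ are independent copies of a random variable $L$, and we write
\[
a_j\equiv\mathrm{Prob}(L\ge j),\qquad \bar L\equiv\sum_{j\ge1}a_j,\qquad p\equiv\frac1{1+\bar L}.
\]
Thus $p$ is the fraction of sites that lie on the backbone. We assume only that $0<\bar L<\infty$. The main example, used in Ref.~\cite{SG}, is
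\begin{equation}
\mathcal P_L\propto e^{-L/\xi},\qquad 0\le L\le M,
\label{expo}
\end{equation}
where we allow $M=\infty$.

A particle hops to an empty neighbouring site with rate $\alpha=W(1+g)$ if the hop increases $n$ or $m$, and with rate $\beta=W(1-g)$ otherwise. Here $0<g<1$ is the bias, and $f\equiv\alpha/\beta$. The occupation numbers are $\eta_{n,m}\in\{0,1\}$, and we abbreviate $\eta_n\equiv\eta_{n,0}$. The comb has $\mathcal L$ sites and carries $\mathcal N$ particles.

We start the system in its stationary state and tag a uniformly chosen particle. Its net displacement along the backbone in time $t$ is $X_t$. We always take the limit $N\to\infty$ first, with $\mathcal N/\mathcal L\to\rt\in(0,1)$. Appendix~\ref{app:limit} shows that the limiting law of $X_t$ is the same for almost every realization of the comb. The quantity $\Var X_t/t^2$ is therefore the mean square spread of the velocities of individual particles, measured over a time $t$ on one large comb.

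The letters $c$ and $C$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on $W$, $g$, the fugacity $z$ defined below, a lower bound on $a_1$ and an upper bound on $\bar L$. We write $x\wedge y=\min(x,y)$ and $x_+=\max(x,0)$.

\section{The stationary state seen from a tagged particle}
\label{sec:state}

Let $\nu$ be the product measure with the site densities~\cite{RB,SG}
\begin{equation}
\rho_m=\frac{zf^m}{1+zf^m},\qquad \rho\equiv\rho_0,\qquad \bar n\equiv\sum_{m\ge0}a_m\rho_m=\frac{\rt}{p}.
\label{dens}
\end{equation}
The last equality fixes $z$, and $\bar n$ is the mean number of particles per column. We denote by $\E$ the average over the comb and over the untagged process started from $\nu$.

A tagged state is a pair $(\eta,x)$, with the tag on an occupied site $x$. The weights $\nu(\eta)$ are stationary for the tagged process as well. Indeed, hops that change $m$ satisfy detailed balance. Hops along the backbone do not change $\nu(\eta)$, and their total rates into and out of a tagged state are equal, both being $\alpha+\beta$ times the number of particle clusters on the backbone. For a rotation-invariant function $F$ of the comb and the tagged state, the stationary average is
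\begin{equation}
\av{F}=\frac1{\bar n}\,\E\sum_{x\in\text{column }0}\eta_xF(\eta,x).
\label{palm}
\end{equation}
We use $\av{\cdot}$, $P$ and $\Var$ for the process started from this state. It has the same limit as the process of Sec.~\ref{sec:model}, see Appendix~\ref{app:limit}. The mean backbone current is $J=(\alpha-\beta)\rho(1-\rho)$, and Eq.~\eqref{palm} gives $\av{X_t}=vt$, with the drift velocity of Ref.~\cite{SG}:
\begin{equation}
v=\frac J{\bar n}=2Wg\,p\,\frac{\rho(1-\rho)}{\rt}.
\label{v}
\end{equation}

The numbers $\tau_j$ of Eq.~\eqref{main} grow faster than any exponential in $j$, and satisfy
\begin{equation}
\tau_0=1,\qquad \tau_{j+1}/\tau_j=zf^{j+1},\qquad \tau_{i+j}\ge\tau_i\tau_j.
\label{tau}
\end{equation}
Hence sums such as $\sum_{j\le k}\tau_j^{1/2}$ and $\sum_{j\ge k}\tau_j^{-1}$ are at most $C$ times their term with $j=k$. We use this repeatedly.

Let $H_n$ be the number of holes in the $n$-th branch, and $\pi_L(h)$ its distribution under $\nu$ for a branch of length $L$. Relative to the full branch, holes at $m_1<\dots<m_h$ have weight $z^{-h}f^{-(m_1+\dots+m_h)}$. The sum over these positions lies between $\tau_h^{-1}$ and $\tau_h^{-1}\prod_{i\ge1}(1-f^{-i})^{-1}$. The normalization lies between $1$ and $\prod_{m\ge1}(1+z^{-1}f^{-m})$. Uniformly in $L$, we thus have
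\begin{equation}
c/\tau_h\le\pi_L(h)\le C/\tau_h,\qquad 0\le h\le L.
\label{pi}
\end{equation}
If the top site of the branch is occupied, moving all holes up by one site is an injective map that multiplies the weight by $f^h$. Therefore
\begin{equation}
\nu(\eta_{n,1}=0\mid H_n=h)\ge1-1/f,\qquad h\ge1.
\label{top}
\end{equation}

We now define the \emph{level} $D$ of the tagged particle. On the backbone, $D=0$. In a branch of length $L$ with $k$ particles below the tag, $D=L-k\ge1$. Particles cannot pass each other in a branch, so $D$ changes only when the tag enters or leaves one. A particle that enters a branch with $j$ holes acquires level $j$. A branch contains a particle of level $j$ exactly when $H<j\le L$, and this particle is unique.

For $j\ge1$, let $w_j=P(D=j)$. Let $\phi_j$ be the mean number of entries of the tag into level $j$ per unit time, which by stationarity is also the mean number of exits. Equations~\eqref{palm} and~\eqref{pi} give
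\begin{equation}
c\,a_j\le w_j\le a_j/\bar n,\qquad \phi_j\le C a_j/\tau_j.
\label{wphi}
\end{equation}
We shall also need the quantities
\begin{equation}
\varepsilon_d\equiv\frac1{\bar n}\sum_{j>d}a_j,\qquad \Theta_d\equiv\E\,\tau_{L\wedge d},\qquad d(t)\equiv\max\{j:\tau_j\le t\}\quad(t\ge1).
\label{defs}
\end{equation}
Note that $P(D>d)\le\varepsilon_d$ and $\Theta_d\ge c$. Since $\ln\tau_j$ is convex in $j$, one has $\tau_j\le t$ exactly for $j\le d(t)$.

\section{Stationary-state transport properties}
\label{sec:transport}

\subsection{Dispersion about the drift}

\begin{result}
\label{r1}
For every branch-length distribution with $0<\bar L<\infty$, every bias $0<g<1$ and every density $0<\rt<1$,
\[
c\,t\sum_{j\ge1}a_j\min(t,\tau_j)\le\Var X_t\le C\,t\sum_{j\ge1}a_j\min(t,\tau_j)\qquad\text{for all }t\ge1.
\]
Moreover, $X_t/t\to v$ with probability one.
\end{result}

\paragraph{Lower bound.}
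We work on the ring. Choose numbers $\delta_j\in[0,1]$ with $\delta_0=0$, and multiply the rate at which the tag hops from level $j$ onto the backbone by $e^{-\lambda\delta_j}$. The weights $\nu(\eta)e^{\lambda\delta_D}$ are stationary for the modified process. This is because the hops that change $m$ still satisfy detailed balance, while the hops along the backbone leave $D$ unchanged. The tag advances only when $D=0$, so its mean displacement in the modified stationary state is $vt/\av{e^{\lambda\delta_D}}$.

The derivative at $\lambda=0$ of the log-likelihood of a trajectory is
\[
\Sigma=\delta_{D_0}-\av{\delta_D}-\Big[\sum_{\text{exits at }s\le t}\delta_{D_{s-}}-\int_0^t\delta_{D_s}k_s\,ds\Big],
\]
where $k_s$ is the instantaneous exit rate of the tag. The bracket is a martingale with variance $t\sum_j\phi_j\delta_j^2$, and is uncorrelated with the initial state. Thus $\av{\Sigma}=0$ and $\av{\Sigma^2}\le\sum_j(w_j+t\phi_j)\delta_j^2$.

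The number of hops of the tag is bounded by a Poisson variable, so we may differentiate the mean displacement under the average. This gives $\av{X_t\Sigma}=-vt\sum_jw_j\delta_j$. We apply the Cauchy--Schwarz inequality with $\delta_j=w_j/(w_j+t\phi_j)$, omitting levels with $a_j=0$, and obtain
\begin{equation}
\Var X_t\ge v^2t^2\sum_{j\ge1}\frac{w_j^2}{w_j+t\phi_j}.
\end{equation}
The right side does not depend on $N$, and Eq.~\eqref{wphi} turns it into the stated lower bound.

\paragraph{Upper bound.}
We compare the motion of the tag with the total flow by counting overtakings. Fix $d\ge0$ and $t\ge\max(1,\tau_d)$, and let the tag start in column $0$ of the infinite comb. Put
\[
B_n\equiv L_n\wedge d-H_n,\qquad \mu_n\equiv\eta_n+B_n.
\]
Then $\mu_n$ is the number of particles in column $n$ minus the constant $(L_n-d)_+$, and $\E\mu_n=\bar\mu\equiv\bar n(1-\varepsilon_d)$. Let $Q_n(s)$ be the net number of hops from $(n-1,0)$ to $(n,0)$ up to time $s$. We define a height function by
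\[
\Phi(0,s)=Q_0(s),\qquad \Phi(n+1,s)-\Phi(n,s)=-\mu_n(s).
\]
Conservation of particles gives $\Phi(n,s)=\Phi(n,0)+Q_n(s)$. The height at the tag, $Y_s\equiv\Phi(X_s,s)$, has $Y_0=0$ and obeys the identity
\begin{equation}
\bar n\big[(1-\varepsilon_d)X_t-vt\big]=\big[Q_0(t)-Jt\big]-S(X_t)-Y_t.
\label{ident}
\end{equation}
Here $S(0)=0$ and $S(n+1)-S(n)=\mu_n(t)-\bar\mu$. The first two terms on the right are diffusive. Specifically, Appendix~\ref{app:height} shows that
\begin{equation}
\av{(Q_0(t)-Jt)^2}+\av{S(X_t)^2}\le Ct\,\Theta_d.
\label{height}
\end{equation}

To study $Y_t$, we label columns relative to the tag. While the tag is in a branch, $Y$ changes by $\pm1$ whenever a particle crosses the bond between columns $-1$ and $0$. While the tag is on the backbone, no other particle can cross this bond. In that case $Y$ changes by $-B_0$ when the tag hops forward, and by $B_{-1}$ when it hops backward. With $I\equiv\alpha\eta_{-1}(1-\eta_0)-\beta\eta_0(1-\eta_{-1})$, the drift of $Y$ is
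\[
\one_{\{D\ge1\}}I-\one_{\{D=0\}}\big[\alpha(1-\eta_1)B_0-\beta(1-\eta_{-1})B_{-1}\big].
\]
The difference between $Y_t$ and the time integral of its drift is a martingale. By Eq.~\eqref{pi} and $1+k^2\le C\tau_k$, its variance is at most $Ct(1+\E B_0^2)\le Ct\Theta_d$.

Let $b_n^j\equiv\one_{\{H_n<j\le L_n\}}$, so that $B_n=\sum_{j=1}^db_n^j-(H_n-d)_+$. The drift then equals $U+U'+\one_{\{D>d\}}I$, where
\begin{equation}
U=\sum_{j=1}^dU_j,\qquad U_j=\one_{\{D=j\}}I-\one_{\{D=0\}}\big[\alpha(1-\eta_1)b_0^j-\beta(1-\eta_{-1})b_{-1}^j\big],
\label{U}
\end{equation}
and $U'$ collects the terms with $(H_n-d)_+$. Equations~\eqref{tau} and~\eqref{pi} give
\[
\av{U'^2}\le C\sum_{h>d}a_h(h-d)^2/\tau_h\le Ca_{d+1}/\tau_{d+1}.
\]

Both parts of $U_j$ describe a backbone particle passing a particle of level $j$. They differ in which of the two carries the tag, and they have opposite signs. The fluctuations of $U_j$ are therefore governed by the cost of exchanging the two particles. We estimate this cost in Appendix~\ref{app:exchange}, with the result
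\begin{equation}
\Big\langle\Big(\int_0^tU\,ds\Big)^2\Big\rangle\le Ct\,\Theta_d.
\label{Ubound}
\end{equation}

Let $T_d$ be the time that the tag spends at levels greater than $d$ during $[0,t]$. Inserting the above estimates in Eq.~\eqref{ident}, we find a random variable $Z$ such that
\begin{equation}
\big|(1-\varepsilon_d)X_t-vt\big|\le CT_d+|Z|,\qquad
\av{Z^2}\le C\Big(t\,\Theta_d+\frac{t^2a_{d+1}}{\tau_{d+1}}\Big).
\label{key}
\end{equation}
We now take $d=d(t)$, so that $t<\tau_{d+1}$. We have $\av{T_d^2}\le t\av{T_d}\le t^2\varepsilon_d$, and also $\varepsilon_d^2\av{X_t^2}\le Ct^2\varepsilon_d$. Hence
\[
\Var X_t\le C(t\Theta_d+t^2\varepsilon_d)\le Ct\Big(1+\sum_{j=1}^da_j\tau_j+t\sum_{j>d}a_j\Big).
\]
The term $1$ is at most $Ca_1\min(t,\tau_1)$, so this is the stated upper bound.

By dominated convergence, $\Var X_t/t^2\to0$. Since $X_t$ has stationary increments, Birkhoff's theorem shows that $X_t/t$ converges with probability one, and the limit must then be $v$. This completes the proof of Result~\ref{r1}.

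\paragraph{Consequences.}
The ratio $\Var X_t/t$ stays bounded if $\sum_ja_j\tau_j$ converges, and tends to infinity otherwise. By Eq.~\eqref{tau}, the motion is thus diffusive if and only if
\begin{equation}
\E\big[z^Lf^{L(L+1)/2}\big]<\infty.
\label{criterion}
\end{equation}
Next, the definition of $\tau_j$ gives $d(t)=\sqrt{2\ln t/\ln f}+O(1)$. For the exponential distribution~\eqref{expo} with $M=\infty$, the sum in Eq.~\eqref{main} is of order $te^{-d(t)/\xi}$, so that
\begin{equation}
\Var X_t\asymp t^2\exp\Big[-\frac1\xi\sqrt{\frac{2\ln t}{\ln f}}\,\Big].
\label{expvar}
\end{equation}
The variance grows faster than any power $t^{2-\epsilon}$, however weak the bias. Exclusion thus keeps the drift velocity positive, but removes the regime of normal dispersion that independent walkers have at weak bias~\cite{KB}.

With a finite cutoff $M$, Eq.~\eqref{expvar} holds for $1\le t\le\tau_M$, and $\Var X_t\asymp e^{-M/\xi}\tau_M\,t$ afterwards. At fixed $z$ and $\xi$, the constants are uniform in $M$. For $M=20$, a value used in Ref.~\cite{SG}, and $g=1/2$, the crossover scale is $\tau_M=z^{20}3^{210}$.

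A transition at a nonzero bias appears for Gaussian tails, $a_j=e^{-\kappa j^2}$. The motion is then diffusive for $g<\tanh\kappa$. For $g>\tanh\kappa$, Eq.~\eqref{main} gives $\Var X_t=t^{2-2\kappa/\ln f+o(1)}$, with an exponent that varies continuously between $1$ and $2$.

\subsection{Exact amplitudes and the velocity of a typical particle}

We now assume that the branch lengths are unbounded, with
\begin{equation}
\inf_{d\ge0}\ \varepsilon_{d+1}/\varepsilon_d>0.
\label{tail}
\end{equation}
This covers exponential, stretched-exponential and power-law tails. In this subsection, constants may also depend on the above infimum. Let $\Pi(t)$ be the probability that the tag makes no backbone hop during $[0,t]$. By stationarity, it is also the probability that the time since its last backbone hop exceeds $t$. We write $x\ll y$ for $x/y\to0$, and $x\sim y$ for $x/y\to1$.

\begin{result}
\label{r2}
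Assume Eq.~\eqref{tail}.
\begin{enumerate}
\item[(a)] If $d\to\infty$ and $\tau_d\ll t\ll\tau_{d+1}$, then
\begin{equation}
\frac{\Var X_t}{v^2t^2}\sim\Pi(t)\sim\varepsilon_d.
\label{plateau}
\end{equation}
\item[(b)] If $\varepsilon_{d+1}/\varepsilon_d\to1$, then Eq.~\eqref{plateau} holds with $d=d(t)$ as $t\to\infty$, without any restriction on $t$.
\item[(c)] If $d\to\infty$ and $\tau_d\ll t\varepsilon_d\ll\tau_{d+1}$, then $(X_t/t-v)/(v\varepsilon_d)\to1$ in probability.
\end{enumerate}
\end{result}

To prove this, note that Eq.~\eqref{tail} gives $a_{d-i}\le C^{i+1}\varepsilon_d$ and $\varepsilon_d\ge c^{d+1}$. Together with Eq.~\eqref{tau}, these imply $\Theta_d\le C\varepsilon_d\tau_d$ and $\tau_d\varepsilon_d\to\infty$. The error term in Eq.~\eqref{key} therefore satisfies
\begin{equation}
\av{Z^2}\le Ct\varepsilon_d\tau_d+o(t^2\varepsilon_d^2).
\label{Z}
\end{equation}

Let $d\le d'$, with $d\to\infty$ and $\tau_d\ll t\ll\tau_{d'+1}$. We divide the trajectories into three classes. In $A_1$ the level exceeds $d'$ throughout $[0,t]$, in $A_2$ it never does, and $A_3$ contains the rest. By Eq.~\eqref{wphi},
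\[
P(A_3)\le2t\sum_{j>d'}\phi_j\le Cta_{d'+1}/\tau_{d'+1}=o(\varepsilon_{d'}).
\]
In view of the tail bound~\eqref{poisson}, this class contributes $o(t^2\varepsilon_d)$ to $\av{(X_t-vt)^2}$. Equation~\eqref{pi} gives $w_j=(a_j/\bar n)[1+O(1/\tau_j)]$, so that $P(A_1)\sim\varepsilon_{d'}$. Since $X_t=0$ on $A_1$, this class contributes $v^2t^2P(A_1)$.

On $A_2$, the variable $T_d$ is the time spent at levels $d<j\le d'$, whose mean square is at most $t^2(\varepsilon_d-\varepsilon_{d'})$. By Eqs.~\eqref{key} and~\eqref{Z}, the class $A_2$ contributes at most $Ct^2(\varepsilon_d-\varepsilon_{d'})+o(t^2\varepsilon_d)$. Altogether,
\[
(1-o(1))\,\varepsilon_{d'}\le P(A_1)\le\Pi(t)\le\frac{\Var X_t}{v^2t^2}\le\varepsilon_{d'}+C(\varepsilon_d-\varepsilon_{d'})+o(\varepsilon_d),
\]
where the third inequality is Chebyshev's. Part (a) follows on taking $d'=d$. Part (b) follows on taking $d=d(t)-1$ and $d'=d(t)+1$, which Eq.~\eqref{tau} permits.

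In part (c), we have $P(T_d>0)\le\varepsilon_d+Ct\varepsilon_d/\tau_{d+1}\to0$, while Eq.~\eqref{Z} gives $\av{Z^2}=o(t^2\varepsilon_d^2)$. Equation~\eqref{key} then shows that $X_t=vt/(1-\varepsilon_d)+o(t\varepsilon_d)$ in probability. This completes the proof of Result~\ref{r2}.

For the exponential distribution with $M=\infty$, the plateau heights are
\begin{equation}
\varepsilon_d=\frac{e^{-(d+1)/\xi}}{\rt}.
\end{equation}
Since $\tau_{d+1}/\tau_d\to\infty$, the windows in each of parts (a) and (c) cover all but a vanishing fraction of the $\ln t$ axis. As $\Pi$ is monotonic, part (a) also gives $\Pi(t)\asymp\exp[-\xi^{-1}\sqrt{2\ln t/\ln f}]$ at all large times, which is the form found in Ref.~\cite{IBSD}.

The two parts describe different particles. The variance is produced by the small fraction that stays buried during the whole observation. The remaining particles carry the entire current, and so must move faster than $v$. Their excess velocity decays more slowly than any power of $t$.

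\subsection{The threshold for a monotonic drift velocity}

We finally consider the drift velocity~\eqref{v} as a function of $g$ at fixed $\rt$.

\begin{result}
\label{r3}
Let
\begin{equation}
\rho_c\equiv1-p+\frac p2\Big(\sqrt{a_1^2+2a_1}-a_1\Big).
\label{rhoc}
\end{equation}
If $\rt\ge\rho_c$, then $v$ is strictly increasing on $0<g<1$. If $\rt<\rho_c$, then $v$ is not monotonic.
\end{result}

For the proof, put $\theta=\ln f$ and $q=1/f$, so that $g=\tanh(\theta/2)$. Define
\[
x_m=q^m/z,\qquad r_m=1-\rho_m=\frac{x_m}{1+x_m},\qquad \chi_m=\rho_mr_m.
\]
The constraint in Eq.~\eqref{dens} reads
\begin{equation}
\rho-\sum_{m\ge1}a_mr_m=u,\qquad u\equiv1-\frac{1-\rt}p.
\label{u}
\end{equation}
The condition $\rt\ge\rho_c$ means that $u>0$ and $2u^2\ge a_1(1-2u)$. Differentiating Eq.~\eqref{u} gives $d\ln z/d\theta=-\sum_mma_m\chi_m/\sum_ma_m\chi_m$. By Eq.~\eqref{v}, $dv/dg$ then has the sign of
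\[
\Delta=\sum_{m\ge0}a_m\chi_m-(1-2\rho)G,\qquad G\equiv\sinh\theta\sum_{m\ge1}ma_m\chi_m.
\]

To bound $G$, we use $2\chi_m\sinh\theta=(x_{m-1}-x_{m+1})/(1+x_m)^2$ and the two inequalities
\begin{align*}
\frac{x_m-x_{m+1}}{(1+x_m)^2}&\le r_m-r_{m+1},\\
\frac{x_{m-1}-x_m}{(1+x_m)^2}-(r_{m-1}-r_m)&=\frac{(x_{m-1}-x_m)^2}{(1+x_m)^2(1+x_{m-1})}\le(1-q)^2q^{m-1}x_0r_0.
\end{align*}
We multiply by $m$ and sum, using $\sum_{m\ge1}m(1-q)^2q^{m-1}=1$ and $r_0+x_0r_0=1/z$. For every $L\ge1$, this gives
\[
2\sinh\theta\sum_{m=1}^Lm\chi_m\le\frac1z+2\sum_{m=1}^Lr_m.
\]
Averaging over $L$ and using Eq.~\eqref{u}, we get $G\le a_1(1-\rho)/(2\rho)+\rho-u$.

Suppose that $\rt\ge\rho_c$. If $\rho\ge1/2$, then clearly $\Delta>0$. Otherwise $0<u<\rho<1/2$, so $a_1(1-2\rho)\le2u^2$ and
\[
(1-2\rho)G\le\frac{u^2(1-\rho)}\rho+(1-2\rho)(\rho-u)<(1-\rho)\big[u+(\rho-u)\big]=\chi_0.
\]
Hence $\Delta>0$ for every $g$.

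Suppose next that $\rt<\rho_c$. Recall that $v>0$, and that $v\to0$ as $g\to0$. As $g\to1$, the sum in Eq.~\eqref{u} vanishes along any sequence on which $\rho$ stays away from zero. If $u\le0$, this forces $\rho\to0$, so $v\to0$ and $v$ is not monotonic. If $u>0$, then $\rho\to u$ and $G\to a_1(1-u)/(2u)$, so that
\[
\Delta\to\frac{1-u}{2u}\big[2u^2-a_1(1-2u)\big]<0.
\]
Thus $v$ decreases near $g=1$, which completes the proof of Result~\ref{r3}.

The threshold depends on the comb only through the mean branch length and the fraction $a_1$ of backbone sites that carry a branch. It always exceeds the estimate $1-p$ of Ref.~\cite{SG}. The proof shows that $1-p$ is instead the density above which $v$ has a nonzero limit as $g\to1$. For $\xi=5$ and $M=\infty$, one has $1-p\approx0.82$ and $\rho_c\approx0.88$.

\section{Summary and conclusions}
\label{sec:summary}

We have determined the order of the variance of a tagged particle in the stationary ASEP on an RC, for every branch-length distribution with a finite mean. Each particle eventually attains the drift velocity, but the fluctuations about the drift are diffusive only under the stringent condition~\eqref{criterion}. On the exponential comb they are nearly ballistic at every bias, and we have computed their amplitude on the plateaus as well as the excess velocity of a typical particle. We have also located exactly the density at which the drift velocity becomes monotonic in the bias.

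Our arguments do not give the shape of the steps between successive plateaus, nor a central limit theorem in the diffusive regime. These questions remain open, as does the extension to percolation clusters, for which we have no product stationary state to start from.

\appendix

\section{The thermodynamic limit}
\label{app:limit}

We construct the dynamics from independent Poisson clocks on the directed bonds~\cite{Li}. The clocks of a backbone bond ring at total rate $2W$. The number of backbone hops of the tag up to time $t$ is thus bounded by a Poisson variable of mean $2Wt$, and
\begin{equation}
P\Big(\max_{s\le t}|X_s|\ge k\Big)\le e^{-k}\qquad\text{for }k\ge R\equiv\lceil2e^2Wt\rceil.
\label{poisson}
\end{equation}
Consider two systems that share their branch lengths, initial occupations and clocks on an interval of columns. A disagreement can advance into the interval by one column only when a clock of the next backbone bond rings. Its advance from either end therefore obeys the same bound. We call this property \emph{finite propagation}.

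It follows that the ring process started from Eq.~\eqref{palm} converges as $N\to\infty$, on finite time intervals and near the tag, to the process on the infinite comb started from the same formula. The limit is stationary as seen from the tag, and the moments of $X_t$ converge.

Now fix a realization $L_0,L_1,\dots$, form a ring from its first $N$ columns, and fix $\mathcal N$. The stationary state is $\nu$ conditioned on the particle number, for any fugacity. Choose the fugacity $z_N$ for which the mean number is $\mathcal N$. By the law of large numbers, $z_N\to z$ for almost every realization. If a sum of independent Bernoulli variables has an integer mean, that mean is its most probable value~\cite{Da}. The conditioning event thus has probability at least $1/(\mathcal L+1)$.

Take a bounded function of the path $(X_s)_{s\le t}$. Given the initial configuration, its mean for a uniformly chosen particle is $\mathcal N^{-1}\sum_nV_n$. Here $V_n$ is the sum of the means for the particles of column $n$, and $|V_n|\le C(L_n+1)$. With an arbitrarily small error, we may discard columns longer than a fixed bound, because $\bar L<\infty$. By finite propagation, we may likewise let $V_n$ depend only on columns within a fixed distance of $n$.

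The $V_n$ are then bounded and have a finite range of dependence under $\nu$. By Hoeffding's inequality, any fixed deviation of $N^{-1}\sum_nV_n$ from its $\nu$-mean has a probability exponentially small in $N$. This remains true after the conditioning. The law of a column is continuous in $z$ in total variation, uniformly in its length. By the law of large numbers for the $L_n$, the $\nu$-mean therefore converges to $\E V_0$ for almost every realization. Since $\mathcal N/N\to\bar n$, we recover Eq.~\eqref{palm}.

\section{Fluctuations of the height: proof of Eq.~\eqref{height}}
\label{app:height}

Consider first the untagged process started from $\nu$ on an arbitrary fixed infinite comb. Each $Q_n(t)$ has mean $Jt$. Put $k=2R+5$. The difference $Q_0(t)-Q_k(t)$ is the change in the number of particles in $k$ columns, so its variance is at most $4k\sum_m\rho_m(1-\rho_m)\le Ct$.

Let $Q_0'$ and $Q_k'$ be the same currents in the systems restricted to the columns within distance $R+2$ of $0$ and of $k$, respectively. They are independent. By finite propagation, $Q_n'\ne Q_n(t)$ with probability at most $2e^{-R}$. Both currents are bounded by a Poisson variable of mean $2Wt$, so the mean square of their difference is at most $C$. The variance of $Q_0'$ is at most that of $Q_0'-Q_k'$. Hence the variance of $Q_0(t)$ is at most $Ct$, uniformly in the comb.

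By Eq.~\eqref{palm}, every nonnegative functional $\Psi$ of the untagged process satisfies
\begin{equation}
\av{\Psi}\le\bar n^{-1}\E[(L_0+1)\Psi].
\label{dom}
\end{equation}
This gives $\av{(Q_0(t)-Jt)^2}\le Ct$.

Under $\E$, the variables $\mu_n(t)-\bar\mu$ with $n\ne0$ are independent of each other and of $L_0$. They have mean zero and variance at most $C\Theta_d$. Given $L_0$, the term with $n=0$ has mean square at most $C(d+1)^2\le C\tau_d\le Ct$. Doob's maximal inequality and Eq.~\eqref{dom} now yield
\[
\Big\langle\max_{|n|\le R}S(n)^2\Big\rangle\le Ct\,\Theta_d.
\]
Finally, Eqs.~\eqref{pi} and~\eqref{dom} give $\av{S(n)^4}\le Cn^4(d+1)^4$. By Eq.~\eqref{poisson} and the Cauchy--Schwarz inequality, the event $|X_t|>R$ contributes at most $C(d+1)^2\sum_{n\ge1}n^2e^{-n/2}\le Ct$ to $\av{S(X_t)^2}$. This proves Eq.~\eqref{height}.

\section{The cost of an exchange: proof of Eq.~\eqref{Ubound}}
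\label{app:exchange}

We work on the ring, and $o(1)$ refers to $N\to\infty$ at fixed $d$ and $t$. Let $\mathcal G$ be the generator of the tagged process, and let $F$ be a bounded rotation-invariant function of the comb and the tagged state. Let $\Gamma$ be the sum of the squared changes of $F$ over all hops that are possible from a given state. By stationarity, $\mathcal E(F)\equiv-\av{F\mathcal GF}$ is half the mean of the same sum weighted by the rates, so $\av\Gamma\le2\mathcal E(F)/\beta$. Our first aim is the inequality
\begin{equation}
|\av{UF}|\le C\sqrt{\Theta_d\,\mathcal E(F)}+o(1)\sup|F|.
\label{Hminus}
\end{equation}

\paragraph{Ensembles and moves.}
Condition on $L_0=L$, fix $1\le j\le L\wedge d$, and put
\begin{equation}
e_L^2\equiv\E\Big[\sum_{x\in\text{columns }-1,0,1}\eta_x\Gamma(\eta,x)\ \Big|\ L_0=L\Big],\qquad\text{so that}\quad \E\,e_{L_0}^2=3\bar n\av\Gamma.
\label{eL}
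\end{equation}
By an \emph{ensemble} $(h,\psi)$ we mean a law with three independent parts. Branch $0$ has the law $\nu(\,\cdot\mid H_0=h)$. The backbone occupations have density $\psi$ relative to $\nu$. The lengths and occupations of the other branches have their usual law. The tag is placed either on the particle of level $j$ in branch $0$, which requires $h<j$, or on one of the backbone sites $-1,0,1$ that is surely occupied.

Write $\|\psi\|^2=\E\psi^2$. The density of the ensemble has $L^2$ norm $\|\psi\|\pi_L(h)^{-1/2}$. By Eq.~\eqref{pi} and the Cauchy--Schwarz inequality, the ensemble mean of $\sqrt\Gamma$ is at most $C\|\psi\|\sqrt{\tau_h}\,e_L$. We use two moves between ensembles. The \emph{cost} of a move is the absolute change in the mean of $F$.

\emph{Swap.} Exchange the contents of two adjacent backbone sites. If one of them carries the tag, the other must be surely empty. In each configuration this is either the identity or one allowed hop. It preserves $\|\psi\|$, and costs at most $C\|\psi\|\sqrt{\tau_h}\,e_L$.

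\emph{Ejection.} Suppose that site $0$ is surely empty and $h<L$. Pass to the ensemble with $h+1$ holes and with site $0$ surely occupied, leaving everything else unchanged. If the tag is in the branch and $h+1=j$, it is the tag that appears on site $0$. We claim that the cost is at most $C\|\psi\|\sqrt{\tau_{h+1}}\,e_L$. The reverse move, an \emph{injection}, has the same cost.

To prove the claim, we use the known fact that the ASEP on a closed segment has a spectral gap of at least $(\sqrt\alpha-\sqrt\beta)^2$, for every length and particle number~\cite{KN,LL}. Hops within the branch preserve the level of the tag. With everything outside the branch frozen, the variance of $F$ given $H_0=k$ is therefore at most $C$ times the conditional mean of $\Gamma$. For a set $A\subset\{H_0=k\}$ of branch configurations, it follows that
\begin{equation}
\big|\nu(F\mid A)-\nu(F\mid H_0=k)\big|^2\le C\,\nu\big(\Gamma\one_{\{H_0=k\}}\big)/\nu(A).
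\label{poincare}
\end{equation}
Take $A=\{H_0=h,\ \eta_{0,1}=1\}$ and $A'=\{H_0=h+1,\ \eta_{0,1}=0\}$. Equations~\eqref{pi} and~\eqref{top} give $\nu(A)=zf\,\nu(A')\ge c/\tau_{h+1}$. The hop from $(0,1)$ to $(0,0)$ carries $\nu(\,\cdot\mid A)$ to $\nu(\,\cdot\mid A')$.

An ejection thus consists of three steps: condition on $A$, make this hop, and relax the condition $A'$ to $H_0=h+1$. The first and last steps are bounded by Eq.~\eqref{poincare}, and the middle one by $\nu(\Gamma\mid A)^{1/2}$. Each costs at most $C(\tau_{h+1}\bar\Gamma)^{1/2}$, where $\bar\Gamma$ is the sum in Eq.~\eqref{eL} averaged over the occupations of column $0$ only. The variables outside column $0$ have a density of norm at most $\|\psi\|$. Averaging over them with the Cauchy--Schwarz inequality proves the claim.

\paragraph{The exchange.}
Let $\psi_0$ describe $\nu$ conditioned on $\eta_0=0$ and $\eta_1=1$. For $h<j$, let $F_{\rm in}$ and $F_{\rm out}$ be the means of $F$ in $(h,\psi_0)$ with the tag at level $j$ and at site $1$, respectively. We show that
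\begin{equation}
|F_{\rm in}-F_{\rm out}|\le C\sqrt{\tau_j}\,e_L+o(1)\sup|F|.
\label{exchange}
\end{equation}
The particles above the one of level $j$ must first be stored on the backbone. Storing them on prescribed sites would make $\|\psi\|$ exponentially large in $j$, so we use random sites.

To the left of site $-1$, lay out consecutive blocks of $1^2,2^2,3^2,\dots$ backbone sites. Choose a site $y_s$ uniformly in the $s$-th block, independently for each $s$. Then $|y_s|\le2s^3$. For a finite word $\zeta=(\zeta_1,\dots,\zeta_k)$ of zeros and ones, let $\psi_\zeta$ be obtained from $\psi_0$ by conditioning on $\eta_{y_s}=\zeta_s$ for $s\le k$, and then averaging over the $y_s$.

The $s$-th block contributes to $\psi_\zeta$ a factor $\bar\eta_s/\rho$ or $(1-\bar\eta_s)/(1-\rho)$, where $\bar\eta_s$ is its fraction of occupied sites. Under $\nu$ these factors are independent, with mean $1$ and variance at most $C/s^2$. Hence
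\begin{equation}
\|\psi_\zeta\|^2\le C\prod_{s\ge1}(1+C/s^2)\le C\qquad\text{for every word }\zeta.
\label{norm}
\end{equation}
The bound persists if we fix one of the $y_s$, prescribe the occupations of the sites $-1,0,1$, or permute backbone sites. It therefore covers every ensemble used below.

Put $\ell=j-h$, and read $\eta_{y_1},\eta_{y_2},\dots$ until $\ell$ zeros have appeared, at the indices $\sigma_1<\dots<\sigma_\ell$. This expresses $\psi_0$ as the average of $\psi_\zeta$ over the random word so obtained. Each $\sigma_i$ is a sum of $i$ independent geometric variables, so the mean of $\sigma_i^3$ is at most $Ci^3$. The probability that the reading needs more than half of the ring is $o(1)$, uniformly in $L$ and in $h<j\le d$. Such words give the last term in Eq.~\eqref{exchange}.

For every other word, we perform the following moves for each of the two positions of the tag.
\begin{enumerate}
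\item For $i=\ell,\ell-1,\dots,2$, eject a particle, which leaves $j-i+1$ holes in the branch. Then exchange the contents of the sites $0$ and $y_{\sigma_i}$. For a given $y_{\sigma_i}$ this takes at most $4\sigma_i^3$ swaps, none involving the tag. Site $0$ is now empty again, and the letter $\zeta_{\sigma_i}$ has become $1$. The cost is at most $C\sigma_i^3\sqrt{\tau_{j-i+1}}\,e_L$.
\item Exchange the contents of the sites $-1$ and $y_{\sigma_1}$. The cost is at most $C\sigma_1^3\sqrt{\tau_{j-1}}\,e_L\le C\sigma_1^3\sqrt{\tau_j}\,e_L$.
\end{enumerate}
The branch now has $j-1$ holes, so its top particle has level $j$. The sites $-1$ and $0$ are empty, and site $1$ is occupied.

Starting from the ensemble with the tag in the branch, eject the tag and move it to site $-1$. Move the particle on site $1$ to site $0$ and inject it. Finally, move the tag to site $1$. These six moves cost at most $C\sqrt{\tau_j}\,e_L$ in total, and they lead exactly to the other ensemble, in which the tag has stayed on site $1$.

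After averaging over the word and using Eq.~\eqref{tau}, the total cost is at most
\[
Ce_L\sum_{i=1}^{\ell}i^3\sqrt{\tau_{j-i+1}}\le C\sqrt{\tau_j}\,e_L\sum_{i\ge1}\frac{i^3}{\sqrt{\tau_{i-1}}}\le C\sqrt{\tau_j}\,e_L.
\]
This proves Eq.~\eqref{exchange}.

\paragraph{Proof of Eq.~\eqref{Hminus}.}
In each of the four terms of $U_j$ in Eq.~\eqref{U}, rotate the ring so that the branch concerned lies in column $0$. Equation~\eqref{palm} then gives
\[
\av{U_jF}=\frac{\rho(1-\rho)}{\bar n}\,\E\Big[\one_{\{L\ge j\}}\sum_{h<j}\pi_L(h)\big(\alpha F_1-\beta F_2-\alpha F_3+\beta F_{\rm out}\big)\Big].
\]
Here $F_1$, $F_2$ and $F_3$ are means of $F$ in ensembles with $h$ holes and two prescribed backbone sites. In $F_1$ and $F_2$ the tag has level $j$, and $(\eta_{-1},\eta_0)$ equals $(1,0)$ and $(0,1)$, respectively. In $F_3$ the tag is on site $0$ and $\eta_1=0$.

At most three swaps lead from $F_1$ or $F_2$ to $F_{\rm in}$, and one swap leads from $F_3$ to $F_{\rm out}$. Since $\tau_h\le C\tau_j$, the bound~\eqref{exchange} applies to the difference of any two of the four means. Their coefficients add up to zero. Summing over $j$, we get
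\[
|\av{UF}|\le C\,\E\Big[e_L\sum_{j=1}^{L\wedge d}\sqrt{\tau_j}\Big]+o(1)\sup|F|\le C\,\E\big[e_L\sqrt{\tau_{L\wedge d}}\,\big]+o(1)\sup|F|.
\]
The Cauchy--Schwarz inequality and Eq.~\eqref{eL} now give Eq.~\eqref{Hminus}.

\paragraph{The time integral.}
The last step is the usual resolvent argument~\cite{KLO}, which does not require reversibility. On each finite comb, let $F$ solve $F/t-\mathcal GF=U$. This function is rotation invariant, and $\sup|F|\le t\sup|U|$ is bounded uniformly in $N$. Put $K^2=\av{F^2}/t+\mathcal E(F)$. Then $K^2=\av{UF}$, so Eq.~\eqref{Hminus} implies $K^2\le C\Theta_d+o(1)$.

Writing $F_s$ for the value of $F$ at time $s$, we have
\[
\int_0^tU\,ds=\frac1t\int_0^tF_s\,ds+F_0-F_t+\mathcal M_t,
\]
where $\mathcal M_t$ is a martingale with variance $2t\,\mathcal E(F)$. The root mean square of the right side is at most $(3+\sqrt2)\sqrt t\,K$. Since $U$ is bounded and local, we may let $N\to\infty$ by Appendix~\ref{app:limit}, and Eq.~\eqref{Ubound} follows.

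\begin{thebibliography}{99}
\bibitem{BD} M.~Barma and D.~Dhar, Directed diffusion in a percolation network, J. Phys. C \textbf{16}, 1451 (1983).
\bibitem{WB} S.~R.~White and M.~Barma, Field-induced drift and trapping in percolation networks, J. Phys. A \textbf{17}, 2995 (1984).
\bibitem{KB} J.~D.~Kotak and M.~Barma, Bias induced drift and trapping on random combs and the Bethe lattice: Fluctuation regime and first order phase transitions, Physica A \textbf{597}, 127311 (2022).
\bibitem{RB} R.~Ramaswamy and M.~Barma, Transport in random networks in a field: Interacting particles, J. Phys. A \textbf{20}, 2973 (1987).
\bibitem{SG} M.~Sarkar and S.~Gupta, Asymmetric simple exclusion process on a random comb: Transport properties in the stationary state, J. Stat. Mech. (2025) 053208; arXiv:2502.11931.
\bibitem{MB} S.~Majumder and M.~Barma, Stochastic systems with Bose--Hubbard interactions: Effects of bias on particles on a random comb, arXiv:2601.09962.
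\bibitem{IA} Y.~Ishiguro and Y.~Ando, Asymmetric simple exclusion process with tree-like network branches, arXiv:2603.09694.
\bibitem{BR} M.~Barma and R.~Ramaswamy, Escape times in interacting biased random walks, J. Stat. Phys. \textbf{43}, 561 (1986).
\bibitem{IBSD} C.~Iyer, M.~Barma, H.~Singh and D.~Dhar, Asymmetric simple exclusion process on the percolation cluster: Waiting time distribution in side branches, Phys. Rev. Lett. \textbf{134}, 027102 (2025).
\bibitem{CRD} A.~Chatterjee, K.~Ramola and D.~Dhar, Continuously varying exponents in the distribution of waiting times in the symmetric exclusion process on a percolation cluster, arXiv:2609.32314.
\bibitem{DTB} I.~Di Terlizzi and M.~Baiesi, Kinetic uncertainty relation, J. Phys. A \textbf{52}, 02LT03 (2019).
\bibitem{DS} A.~Dechant and S.-i.~Sasa, Fluctuation--response inequality out of equilibrium, Proc. Natl. Acad. Sci. USA \textbf{117}, 6430 (2020).
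\bibitem{Ki} C.~Kipnis, Central limit theorems for infinite series of queues and applications to simple exclusion, Ann. Probab. \textbf{14}, 397 (1986).
\bibitem{Li} T.~M.~Liggett, \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes} (Springer, 1999).
\bibitem{KLO} T.~Komorowski, C.~Landim and S.~Olla, \emph{Fluctuations in Markov Processes} (Springer, 2012).
\bibitem{Se} S.~Sethuraman, Diffusive variance for a tagged particle in $d\le2$ asymmetric simple exclusion, arXiv:math/0701660.
\bibitem{Da} J.~N.~Darroch, On the distribution of the number of successes in independent trials, Ann. Math. Statist. \textbf{35}, 1317 (1964).
\bibitem{KN} T.~Koma and B.~Nachtergaele, The spectral gap of the ferromagnetic XXZ chain, Lett. Math. Phys. \textbf{40}, 1 (1997).
\bibitem{LL} C.~Labb\'e and H.~Lacoin, Cutoff phenomenon for the asymmetric simple exclusion process and the biased card shuffling, Ann. Probab. \textbf{47}, 1541 (2019).
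\end{thebibliography}

\end{document}
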